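# FINITE TEST SETS FOR HOLOMORPHIC EXTENSION OF CONTINUOUS FUNCTIONS FROM SMOOTH BOUNDARIES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $D\subset\mathbb C^n$, $n\ge2$, be any bounded domain with connected boundary of class $C^\infty$. We prove that $D$ contains $7n-4$ points with the following property: a continuous function on $bD$ which extends holomorphically along every complex line through these points extends holomorphically through $D$. If $D$ is convex then the points can be found in any prescribed open subset of $D$. Finite test sets for continuous functions on the sphere were found by L. Baracco and J. Globevnik. Our proof needs no symmetry of $D$ and no real analyticity of $bD$. Its main step shows that the extensions along a pencil of lines are forced to depend real analytically on the line, on a dense open set of lines.

## 1. The main results

Throughout, $\Delta$ is the open unit disc and $D=\{\rho<0\}\subset\mathbb C^n$, $n\geq 2$, is a bounded domain with connected smooth boundary. Smooth means $C^\infty$. A function $f\in C(bD)$ *extends holomorphically along* a complex line $L$ if $f|L\cap bD$ has a continuous extension to $L\cap\overline D$ which is holomorphic on $L\cap D$. We call $E\subset D$ a *test set* if every $f\in C(bD)$ which extends holomorphically along all complex lines meeting $E$ extends holomorphically through $D$.

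The whole domain is a test set by [AV] for the ball and by [S] in general, and so is every nonempty open subset [AS]. M. Agranovsky [A] conjectured that $n+1$ points in general position suffice, for the ball and for other smoothly bounded domains. For the ball this was proved by Baracco [B] and Globevnik [G2]. The regularity of $f$ matters there: in $\mathbb C^2$ two points suffice for functions of class $C^\infty$ but not for functions of class $C^k$ [G1]. Finite test sets in domains with circular symmetry are studied in [KM]. Lawrence [L] treats lines parallel to the axes for a class of strictly convex domains with real analytic boundary. We prove that finite test sets always exist.

**THEOREM 1.1** *The domain $D$ has a test set consisting of $7n-4$ points. If $D$ is convex then every nonempty open set $D_0\subset D$ contains such a test set.*

Thus ten points suffice in $\mathbb C^2$. Every domain requires at least $n$ points (Section 10), so the order of growth in $n$ is the right one. Our points are specially chosen, and we make no claim about arbitrary sets of $n+1$ points.

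The proof rests on two results. Call a nonempty open set $\mathcal U$ of complex lines an *admissible family* if for each $L\in\mathcal U$ we are given a convex component $\Omega_L$ of $L\cap D$, depending smoothly on $L$, such that $L$ is transversal to $bD$ along $b\Omega_L$, and if either

(i) $D$ is convex, or

(ii) $bD$ is strongly convex at all points of the curves $b\Omega_L$.

For $\Omega=\Omega_L$ let $\mathcal H(\Omega)$ be the space of holomorphic functions on $\Omega$ which grow at most like a power of $1/d$, where $d$ is the distance to $b\Omega$. We identify such functions with their boundary distributions. Let $\mathcal N(\Omega)$ consist of all $u\in C^\infty(b\Omega)$ such that $u\phi\in\mathcal H(\Omega)$ for some $\phi\in\mathcal H(\Omega)$, $\phi\ne0$. We call $\phi$ a *denominator* of $u$. We call $L$ a *Nevanlinna line* if $\bar z\in\mathcal N(\Omega_L)$, where $z$ is an affine coordinate on $L$. With bounded functions in place of $\mathcal H(\Omega)$ this is the notion of a Nevanlinna domain from [CPF].

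**THEOREM 1.2** *Suppose that $D$ is not a complex affine image of the ball. Then there is an admissible family in which the Nevanlinna lines form a meagre set. If $D$ is convex, the family can be chosen so that all its lines meet a given nonempty open set $D_0\subset D$.*

Now let $\mathcal U$ be any admissible family. Take affine coordinates $(z,w)\in\mathbb C\times\mathbb C^{n-1}$ in which the $z$-axis $L_0$ belongs to $\mathcal U$ and $0\in\Omega_{L_0}$. For small $y\in\mathbb C^{n-1}$ let $\Omega_y$ be the domain $\Omega_L$ on the line $w=yz$, viewed in the $z$-plane. Let $\Lambda_0\subset\mathbb C^{n-1}$ be the set of the $2n-1$ vertices of a real simplex containing $0$ in its interior. With $e_j$ the standard basis vectors, put
$$\Lambda=\{0\}\cup r\Lambda_0\cup\{\lambda e_j:\ \lambda^5=\varepsilon^5,\ 1\le j\le n-1\},\qquad 0<\varepsilon\ll r .$$
This set has $7n-5$ points. Let $\mathcal B$ be the Banach space of all $f\in C(bD)$ which extend holomorphically along all lines through the points $(0,\lambda)$, $\lambda\in\Lambda$. For $f\in\mathcal B$ let $F(\cdot,y)$ be the extension of $f$ through $\Omega_y$.

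**THEOREM 1.3** *For each sufficiently small $r$ there is a neighbourhood $V$ of $0$ in $\mathbb C^{n-1}$ such that the following holds for all sufficiently small $\varepsilon$. For every $f\in\mathcal B$, the set of $y\in V$ such that $F$ is real analytic near $(0,y)$ is dense in $V$.*

The last point of the test set will be put on a line which is not a Nevanlinna line and near which all the functions $F$ are real analytic. This forces $\bar\partial F$ to vanish to infinite order on that line, and hence near it.

Several classical ideas enter the proofs. Section 9 uses a linear relation between three pencils in the spirit of the converse of Abel's theorem [Gr]. The kernel in Section 6 comes from the curved plane wave decomposition of analytic microlocal analysis; compare [BCT]. Section 7 uses Peetre's maximal function and the doubling argument familiar from rescaling proofs. The shock wave equation of Section 4 is known from the work of Dolbeault and Henkin [DH] on slices by complex lines.

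## 2. Distributions on slices

We use the classical fact that, locally in $L$, the Riemann maps $\Delta\to\Omega_L$ can be chosen smooth in $(\zeta,L)$ up to $b\Delta$; see [BG]. In this parametrization $\mathcal H(\Omega_L)$ consists of the distributions without negative Fourier coefficients.

Call a function on $\Omega$ *flat* if it is $O(d^N)$ for every $N$. Each $u\in C^\infty(b\Omega)$ has an extension $\tilde u\in C^\infty(\overline\Omega)$ with $\bar\partial\tilde u$ flat. For $\phi,\psi\in\mathcal H(\Omega)$,
$$u\phi=\psi\ \text{ on } b\Omega\quad\Longleftrightarrow\quad \tilde u\phi-\psi\ \text{ is flat}.\tag{2.1}$$
Indeed, $\bar\partial(\tilde u\phi-\psi)$ is flat together with its derivatives. If the boundary value of $\tilde u\phi-\psi$ is zero, then subtracting a Cauchy transform shows that this function is smooth on $\overline\Omega$, and its Taylor series vanishes on $b\Omega$. The converse is clear.

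By (2.1), $\mathcal N(\Omega)$ is an algebra, and $u\mapsto\hat u=\psi/\phi$ is a well defined homomorphism into the meromorphic functions on $\Omega$. It commutes with $d/dz$, and $\phi^2$ is a denominator of $du/dz$.

**LEMMA 2.1** *If $u\in\mathcal N(\Omega)$ and $\hat u\in\mathcal H(\Omega)$ then $u$ extends holomorphically through $\Omega$.*

**Proof.** Assume that $\Omega=\Delta$. The function $v=\hat u-\tilde u$ grows at most like a power of $1/d$ and $v\phi$ is flat. So $|v||\phi|^\kappa\to0$ at $b\Delta$ for each $\kappa\in(0,1]$. In particular $|\hat u|\le C$ on $\{|\phi|\ge1\}$, where we take $C\ge\max|\tilde u|$. On $\{|\phi|<1\}$ the maximum principle gives $|\hat u||\phi|^\kappa\le C$. Letting $\kappa\to0$ we see that $\hat u$ is bounded.

Suppose that the radial limits of $v$ are nonzero on a set of positive measure. Then $\phi$ is uniformly flat along a set of radii of positive measure. Since $\log|\phi|\le C\log(2/d)$ everywhere, the means of $\log|\phi|$ over the circles $|\zeta|=R$ tend to $-\infty$ as $R\to1$. This is impossible, so $u$ is the boundary function of $\hat u$. ∎

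Let $a\in\Omega_L$. Parametrize the lines through $a$ near $L$ by their slope $s\in\mathbb C^{n-1}$, use Riemann maps taking $0$ to $a$, and write $\zeta=e^{i\tau}$, $\tau=t+i\eta$. Then $(t,s)$ are coordinates on $bD$ near $b\Omega_L$. Suppose that $f\in C(bD)$ extends along these lines. By the Poisson formula the extensions form a function which is continuous up to $bD$. Moreover $f$, multiplied by any cutoff function of $s$, has no negative Fourier coefficients in $t$. Hence *every covector in the wave front set $WF(f)$ is nonnegative on the positively oriented tangents of the boundaries of these slices.*

In the setting of Theorem 1.3 introduce the projective coordinates
$$x=1/z,\qquad y=w/z .$$
The lines through $(0,\lambda)$ become the parallel lines $y-\lambda x=\mathrm{const}$. We denote the extension of $f$ along them by $F_\lambda$, so that $F_0=F$.

Use the coordinates $(t,y)$ of the pencil through the origin, with dual variables $(k,\xi)\in\mathbb R\times\mathbb R^{2n-2}$. A positive tangent of a slice through $(0,\lambda)$ has components $(1,\mu_\lambda\lambda)$, where the complex valued functions $\mu_\lambda$ tend uniformly to $\partial x/\partial t\neq0$ as $\lambda\to0$. Since $\Lambda_0$ surrounds the origin, for small $r$ there are a constant $A$ and a small ball $V$ centred at $0$ such that
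$$WF(f)\subset\{|\xi|\le Ak\}\quad\text{over } y\in V\qquad(f\in\mathcal B).\tag{2.2}$$
Only the points $r\Lambda_0$ were used, so $A$ and $V$ do not depend on $\varepsilon$.

By (2.2), $WF(f)$ contains no conormal of the curves $b\Omega_y$. Hence all derivatives of $f$ have traces on these curves [H, Section 8.2]. In fact $f$ is a smooth function of $y$ with values in distributions in $t$, and so $F$ is smooth inside the slices.

## 3. Proof of Theorem 1.1 assuming Theorems 1.2 and 1.3

**LEMMA 3.1** *Let $y_0\in V$ and suppose that $w=y_0z$ is not a Nevanlinna line. Then all but countably many $c\in\Omega_{y_0}\setminus\{0\}$ have the following property. If $f\in\mathcal B$ also extends along all lines through $(c,cy_0)$ then*
$$\partial_y^\alpha\partial_{\bar y}^\beta F(z,y_0)\equiv0\qquad\text{whenever }\beta\ne0 .$$

**Proof.** Write $\Omega=\Omega_{y_0}$, $\gamma=b\Omega$. Let $k\ge1$. If $(1-\bar c/\bar z)^k\in\mathcal N(\Omega)$ for $k+1$ values of $c$, then a linear combination gives $1/\bar z\in\mathcal N(\Omega)$. Hence $\bar z\in\mathcal N(\Omega)$, which is excluded. So all but countably many $c$ satisfy
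$$(1-\bar c/\bar z)^k\notin\mathcal N(\Omega)\qquad(k\ge1).\tag{3.1}$$

Fix such a $c$. The two pencils are parametrized by
$$s=\frac{w-y_0z}{z},\qquad \sigma=\frac{w-y_0z}{z-c}=ms,\qquad m=\frac z{z-c}.$$
Near $\gamma$ both $(dz,ds,d\bar s)$ and $(dz,d\sigma,d\bar\sigma)$ are complex coframes on $bD$. Let $X_j,X_j'$ be the vector fields dual to $ds_j,d\bar s_j$ in the first, and $Y_j,Y_j'$ those dual to $d\sigma_j,d\bar\sigma_j$ in the second. Both $(X_j')$ and $(Y_j')$ are bases of the tangential Cauchy–Riemann fields. At the points of $\gamma$,
$$X_j=mY_j,\qquad X_j'=\bar mY_j'.\tag{3.2}$$

In the coordinates $(t,s)$ we have $X_j=\partial_{s_j}+\tau_{s_j}\partial_t$ and $X'_j=\partial_{\bar s_j}+\tau_{\bar s_j}\partial_t$. Here $\tau$ is differentiated with $z$ fixed, and the coefficients extend holomorphically through the slices. So the trace $\phi_{\alpha\beta}$ of $X^\alpha X'^\beta f$ on $\gamma$ belongs to $\mathcal H(\Omega)$. It is the boundary value of $\partial_y^\alpha\partial_{\bar y}^\beta F(\cdot,y_0)$. For the same reason the trace $\psi_{\alpha\beta}$ of $Y^\alpha Y'^\beta f$ belongs to $\mathcal H(\Omega)$.

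Suppose that the conclusion fails. Let $N\geq0$ be the least number such that some $Z_1\cdots Z_NZf$ has nonzero trace on $\gamma$, where the $Z_i$ are vector fields on $bD$ and $Z$ is a Cauchy–Riemann field. By minimality this trace is symmetric in $Z_1,\dots,Z_N$, is linear over smooth functions in each of the $N+1$ fields, and vanishes if $Z_1$ is tangent to $\gamma$. Hence $\phi_{\alpha\beta}\ne0$ for some $\alpha,\beta$ with $|\alpha|+|\beta|=N+1$, $\beta\ne0$, and by (3.2)
$$\phi_{\alpha\beta}=m^{|\alpha|}\,\bar m^{|\beta|}\,\psi_{\alpha\beta}.$$
Thus $(z-c)^{|\alpha|}\phi_{\alpha\beta}$ is a denominator of $(1-\bar c/\bar z)^{|\beta|}$. This contradicts (3.1). ∎

**LEMMA 3.2** *Suppose that $0$ is a regular value of the complex valued functions $z$ and $q\mapsto\partial\rho_q(q)$ on $bD$. If $f\in\mathcal B$ is CR on a nonempty open subset of $bD$ then $f$ extends holomorphically through $D$.*

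**Proof.** Let $\Sigma\subset bD$ be the set where neither of the two functions vanishes. Its complement is a union of two compact submanifolds of codimension two, so $\Sigma$ is connected and dense. Let $\mathcal C$ be the largest open subset of $\Sigma$ on which $f$ is CR, that is, on which $\bar\partial(f\bar\partial1_D)=0$. Here $1_D$ is the characteristic function of $D$.

Fix $\lambda\in\Lambda$ and use the coordinates $x$ and $s=y-\lambda x$. The function $F_\lambda$ is bounded on $D$. On almost every line $s=\mathrm{const}$ it is given by the Cauchy integral, by Sard's theorem. So it is measurable and $\partial_{\bar x}(1_DF_\lambda)=f\partial_{\bar x}1_D$. The distributions
$$T_j=\partial_{\bar s_j}(1_DF_\lambda)-f\partial_{\bar s_j}1_D$$
vanish off $\overline D$ and satisfy $\partial_{\bar x}T_j=0$ in $D$ and near $\mathcal C$.

Consider a short arc along which a line $s=s_0$ meets $\Sigma$ transversally, and suppose that the arc meets $\mathcal C$. By unique continuation in $x$, the $T_j$ vanish in $D$ near the whole arc. There $F_\lambda$ is almost everywhere equal to a bounded holomorphic function, whose boundary values along almost every line are $f$. So the whole arc lies in $\mathcal C$.

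Thus $\mathcal C$ is invariant under the local flows in $\Sigma$ of the real vector fields
$$i\,\overline{(\rho_x+\lambda\rho_{y_j})}\,(1,\lambda e_j),\qquad \lambda=0\ \text{ or }\ \lambda^5=\varepsilon^5,\quad 1\le j\le n-1 .$$
These fields span the tangent spaces of $\Sigma$. To see this, note that the value of a real covector on the displayed vector is a linear combination of $1,\Re\lambda,\Im\lambda,|\lambda|^2$. Our six values of $\lambda$ do not lie on a circle or a line. So a covector annihilating our fields annihilates the displayed vectors for all $\lambda\in\mathbb C$, and hence all tangent vectors lying in the $(x,y_j)$-plane. Since $\rho_x\ne0$ on $\Sigma$, these vectors span the tangent space as $j$ varies.

It follows that $\mathcal C=\Sigma$. There are cutoff functions, equal to $1$ near $bD\setminus\Sigma$, which tend to zero in $W^{1,1}(bD)$. So the bounded function $f$ is CR on $bD$. By the Hartogs–Bochner theorem, a continuous CR function on the connected smooth boundary of a bounded domain in $\mathbb C^n$, $n\geq2$, extends holomorphically through the domain [K, §7]. ∎

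**Proof of Theorem 1.1.** If $D$ is an affine image of the ball then any $n+1$ points not lying in a complex hyperplane form a test set [B], [G2, Section 1]. In all other cases take $\mathcal U$ from Theorem 1.2, putting $D_0=D$ if $D$ is not convex.

The pairs $(a,L)$ with $L\in\mathcal U$, $a\in\Omega_L\cap D_0$ form an open subset of $\mathbb C^n\times\mathbb{CP}^{n-1}$. Those for which $L$ is a Nevanlinna line form a meagre subset. By the Kuratowski–Ulam theorem we can choose $(a,L_0)$ so that the Nevanlinna lines are meagre among the lines through $a$ near $L_0$. We may also require that $0$ be a regular value of $q\mapsto\partial\rho_q(q-a)$ on $bD$, since by Sard's theorem this holds for an open dense set of $a$. Choose a complex hyperplane through $a$ transversal to $L_0$ and to $bD$. Take coordinates in which $a=0$, $L_0$ is the $z$-axis and the hyperplane is $\{z=0\}$. Choose $r,V,\varepsilon$ as in Theorem 1.3 and (2.2), with $\{0\}\times\Lambda\subset D_0$.

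For a small rational ball $O$ centred at a point of $\{0\}\times V$ and for $m\in\mathbb N$, consider the set of $f\in\mathcal B$ such that $|\partial^\alpha F|\le m^{|\alpha|+1}\alpha!$ on $O$ for all $\alpha$. These countably many sets are closed, and they cover $\mathcal B$ by Theorem 1.3. By Baire's theorem one of them has an interior point. So there is a single $O$ on which $F$ is real analytic for *every* $f\in\mathcal B$.

Choose $y_0\in V$ with $(0,y_0)\in O$ so that $w=y_0z$ is not a Nevanlinna line. Choose $c$ as in Lemma 3.1 with $(c,cy_0)\in D_0$. The set
$$E=(\{0\}\times\Lambda)\cup\{(c,cy_0)\}$$
has $7n-4$ points. Let $f$ extend along all lines meeting $E$. By Lemma 3.1 the real analytic functions $\partial F/\partial\bar y_j$ vanish near $(0,y_0)$. Being holomorphic in $z$, they vanish on all of $\Omega_y$ for $y$ near $y_0$. So $F$ is holomorphic there and $f$ is CR near $b\Omega_{y_0}$. Lemma 3.2 completes the proof. ∎

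## 4. Nevanlinna lines, Part 1

Write $Q(v)=\sum\rho_{z_jz_k}v_jv_k$, where $z_1,\dots,z_n$ are affine coordinates.

**LEMMA 4.1** *Let $\mathcal U$ be an admissible family such that the Nevanlinna lines are not meagre in any nonempty open subset of $\mathcal U$. Let $L\in\mathcal U$ have direction $e$, let $e'$ be a vector independent of $e$, and put $v=\partial\rho(e')e-\partial\rho(e)e'$. Then*
$$W=-\overline{Q(v)}\Big/\overline{\partial\rho(e)}^{\,3}$$
*extends holomorphically from $b\Omega_L$ through $\Omega_L$.*

**Proof.** *Step 1. Uniform denominators.* For $s\in\mathbb N$ let $\mathcal K_s$ be the set of holomorphic functions $\phi$ on $\Delta$ with $|\phi|\le s(1-|\zeta|)^{-s}$ and $\max_{|\zeta|\le1/2}|\phi|\ge1$. It is compact, both for locally uniform convergence and in the distributions on $b\Delta$. This has the following consequence.

$(*)$ *Let $u_m\to u$ in $C^\infty(b\Delta)$ and let each $u_m$ have a denominator in $\mathcal K_s$. Then so does $u$, and a subsequence of $\hat u_m$ converges to $\hat u$ locally uniformly off a discrete set. If each $\hat u_m$ has at most $k$ poles in an open disc then so does $\hat u$. If $k=0$, the subsequence converges locally uniformly on that disc.*

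For the last two statements, multiply by the monic polynomials vanishing at the poles and use the maximum principle.

Locally in $\mathcal U$, the set of lines for which $\bar z$ has a denominator in $\mathcal K_s$ is closed by $(*)$. By hypothesis the interiors of these sets have dense union. The conclusion of the lemma is preserved under limits of lines. So we may assume that a single $s$ works for all lines near $L$.

Restrict to the two-dimensional plane containing $L$ and the direction $e'$. In affine coordinates $(z,w)$ on this plane, with $e'=(0,1)$, write the lines near $L$ as $w=\lambda z+\mu$, with $e=(1,\lambda)$. On the manifold $\{(z,\lambda,\mu):z\in b\Omega_{\lambda,\mu}\}$ use the commuting vector fields dual to $dz,d\lambda,d\bar\lambda,d\mu,d\bar\mu$, and denote their action by subscripts. Put $S=\bar z$. Differentiating $\rho(z,\lambda z+\mu)=0$ once and twice gives
$$S_\lambda=zS_\mu,\qquad S_{\bar\lambda}=SS_{\bar\mu},\qquad S_{\bar\mu\bar\mu}=W.\tag{4.1}$$

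Call a smooth function $u$ on this manifold *uniform* if for some $s$ all its restrictions $u_L$ have denominators in $\mathcal K_s$. Products of two elements of $\mathcal K_s$ lie, up to a fixed constant factor, in some $\mathcal K_{s'}$. So the uniform functions form an algebra, which contains $S$.

This algebra is closed under differentiation. For $\partial/\partial\zeta$ this was noted in Section 2. For derivatives in $L$ with $\zeta$ fixed, apply $(*)$ to the difference quotients, which have denominators $\phi_L\phi_{L'}$. The derivatives with $z$ fixed are combinations of these with coefficients holomorphic on the slices.

The same application of $(*)$ shows the following. If $\hat u$ has no poles on an open set of points $(z,\lambda,\mu)$, then it is smooth there, and its derivatives are the extensions of the derivatives of $u$. In particular (4.1) and its derivatives hold for the extensions.

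*Step 2. $\hat W$ has no poles.* Fix $R<1$. The number of poles of $\hat S_L$ in $|\zeta|<R$, counted with multiplicity, is bounded. In any open set of lines choose a line for which this number is maximal and, subject to this, the number of distinct poles is maximal. By $(*)$, on nearby lines each pole persists as a single pole $z_0(\lambda,\mu)$ of constant order $k$, and there are no others in $|\zeta|<R$.

Integrating $z\hat S_z/\hat S$ over a small circle shows that $z_0$ is smooth. Thus $\hat S=(z-z_0)^{-k}P$ with $P$ smooth, holomorphic in $z$ and nonzero near $z_0$. By (4.1), $\hat S_{\bar\mu}=\hat S_{\bar\lambda}/\hat S$ has at most a simple pole. It would have a pole of order $k+1$ wherever $\partial z_0/\partial\bar\mu\ne0$, so $\partial z_0/\partial\bar\mu\equiv0$. Hence
$$\hat W=\partial_{\bar\mu}\partial_{\bar\lambda}\log\hat S=\partial_{\bar\lambda}(P_{\bar\mu}/P)$$
has no pole at $z_0$. So $\hat W$ has no poles in $|\zeta|<R$ for a dense set of lines, and by $(*)$ for all lines. As $R$ was arbitrary, $\hat W$ is smooth on $\mathcal G=\{(z,\lambda,\mu):z\in\Omega_{\lambda,\mu}\}$, where $(\lambda,\mu)$ runs over a small ball.

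*Step 3. An equation for $W$.* Write the subscripts $1,2$ for $\bar\lambda,\bar\mu$. Differentiating $S_1=SS_2$ gives
$$W_1=3S_2W+SW_2,\qquad W_{12}=3W^2+4S_2W_2+SW_{22},$$
$$W_{11}=12S_2^2W+8SS_2W_2+6SW^2+S^2W_{22}.$$
Put $H_{ij}=3WW_{ij}-4W_iW_j$. Then $H_{12}=9W^3+SH_{22}$ and $H_{11}=18SW^3+S^2H_{22}$, so
$$H_{12}^2-H_{11}H_{22}=81\,W^6.\tag{4.2}$$
The function $\hat W$ satisfies the same equation on $\mathcal G$.

*Step 4. The growth of $\hat W$.* Let $u$ satisfy $u_{\bar z}=0$, $u_\lambda=zu_\mu$ and $|u|\le1$ on a ball of radius $\delta$ in $\mathcal G$. For fixed $z,w$ the function $u(z,\lambda,w-\lambda z)$ is antiholomorphic in $\lambda$. So $|u_1-\bar zu_2|\le C/\delta$ on the concentric ball of radius $\delta/2$. Since $u_1,u_2$ are holomorphic in $z$,
$$\frac1{2\pi i}\int_{|z-z'|=\kappa}(u_1-\bar zu_2)\,dz=-\kappa^2u_2(z').$$
Hence $|u_1|+|u_2|\le C\delta^{-2}$ on the ball of radius $\delta/4$. By (4.1) this estimate applies to constant multiples of $\hat W,\hat W_1,\hat W_2$.

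Let $\mathcal G'\Subset\mathcal G$ be open, let $\delta$ be the distance to $b\mathcal G'$, and let $\delta^4|\hat W|$ attain its maximum over $\mathcal G'$ at $p$. On the ball of radius $\delta(p)/2$ about $p$ we have $|\hat W|\le16|\hat W(p)|$. So (4.2) gives
$$|\hat W(p)|^6\le C\delta(p)^{-8}|\hat W(p)|^4.$$
Thus $\delta^4|\hat W|\le C$, with $C$ independent of $\mathcal G'$. It follows that $\hat W_L\in\mathcal H(\Omega_L)$, and Lemma 2.1 completes the proof. ∎

## 5. Nevanlinna lines, Part 2

We prove Theorem 1.2. Assume that there is no family with the required properties. We first show that
$$Q(v)=0\ \text{ for every complex tangent vector } v \text{ at every strongly convex point } q\in bD.\tag{5.1}$$

Suppose that $D$ is convex. Then Lemma 4.1 applies to the family of all lines meeting $D_0$. Take a two-dimensional plane $\Pi$ containing $q$, the direction $v$ and a point of $D_0$, with coordinates $(z,w)$. For $p\in\Pi\cap D_0$ let $h(\lambda)$ be the value at $p$ of the extension of
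$$W=-\overline{Q(\rho_w,-\rho_z)}\big/(\rho_{\bar z}+\bar\lambda\rho_{\bar w})^3$$
along the line through $p$ with slope $\lambda$. Since $W_\lambda=zW_\mu$, the function $h$ is antiholomorphic on $\mathbb C$. The lines through $p$ are uniformly transversal to $bD$, so $h=O(|\lambda|^{-3})$ by the maximum principle. Thus $h=0$. On each nonvertical line in $\Pi$ meeting $D_0$, the extension of $W$ therefore vanishes on an open set, and so $W=0$. This gives (5.1).

Suppose that $D$ is not convex and that $Q(e)\ne0$ for a complex tangent vector $e$ at a strongly convex point $q$. Move the line $q+\mathbb Ce$ slightly into $D$. It cuts out a small convex domain $\Omega_L$ near $q$, and the nearby lines form an admissible family. So Lemma 4.1 applies. Take $e'$ with $\partial\rho_q(e')\ne0$. On $b\Omega_L$ the numerator of $W$ is close to a nonzero constant, while $\overline{\partial\rho(e)}$ is an outer normal of $b\Omega_L$. So $W$ has winding number $-3$ and cannot extend holomorphically. Again (5.1) follows.

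We now use the following theorem [DT], [Bo]: *a connected smooth strictly pseudoconvex hypersurface on whose complex tangent spaces $Q$ vanishes is contained in a Hermitian quadric*
$$\sum a_{jk}z_j\bar z_k+\Re\sum b_jz_j+c=0 .$$
The set of strongly convex points of $bD$ is open, and it contains the points farthest from the origin. By (5.1) a component $\Sigma$ of this set lies in a Hermitian quadric. By strong convexity the form $(a_{jk})$ is definite on a real hyperplane, and hence definite. So the quadric is a complex affine image of the sphere. By continuity of the curvature the limit points of $\Sigma$ are strongly convex, so $\Sigma$ is closed and $\Sigma=bD$. Hence $D$ is an affine image of the ball. Theorem 1.2 is proved. ∎

## 6. Towards the proof of Theorem 1.3: a one variable lemma

For $\omega\in b\Delta$ put
$$\varphi_\omega(\zeta,T)=\tfrac i2(\bar\omega\zeta+\omega T)-\zeta T .$$
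Let $\Phi$ be a smooth function on $\{|\zeta|\le2\}$ with $|\Phi(\zeta)-\bar\zeta|\le|\zeta|^2/5$. Since $\Re\varphi_\omega(\zeta,\bar\zeta)=-|\zeta|^2$, we have
$$\Re\varphi_\omega(\zeta,\Phi(\zeta)+h)\le-\tfrac12|\zeta|^2+|\zeta||h|-\tfrac12\Im(\omega h)\qquad(|\zeta|\le2,\ h\in\mathbb C).\tag{6.1}$$
Fix a smooth function $\chi_0$ supported in $2\Delta$ and equal to $1$ on $\Delta$, and let $dA$ denote area.

**LEMMA 6.1** *Suppose that for each $\omega\in b\Delta$ there are a compact set $K_\omega\subset\{\Re\varphi_\omega<0\}$ and a constant $C_\omega$ such that*
$$\Big|\int\chi_0(\zeta)\Psi(\zeta,\Phi(\zeta))\,dA\Big|\le C_\omega\max_{K_\omega}|\Psi|$$
*for all holomorphic polynomials $\Psi$. Then $\Phi$ is real analytic near $0$.*

**Proof.** Choose a disc $\Delta'\subset\Delta$ centred at $0$ on which $\Phi-\bar\zeta$ has Lipschitz constant at most $1/4$. By (6.1) and the Hahn–Banach theorem there are measures $\mu_\omega$, compactly supported in $\{\Re\varphi_\omega<0\}$, such that
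$$\int_{\Delta'}\Psi(\zeta,\Phi(\zeta))\,dA=\int\Psi\,d\mu_\omega\tag{6.2}$$
for all polynomials $\Psi$. By compactness of $b\Delta$ we may take $\mu_\omega$ piecewise constant in $\omega$, with $\Re\varphi_\omega\le-2\kappa_0<0$ on its support.

Given $(\zeta_0,T_0)$, write $\varphi=\varphi_\omega(\zeta-\zeta_0,T-T_0)$ and $q=(\zeta-\zeta_0)(T-T_0)$. The function
$$J(\zeta_0,T_0,\kappa)=\int_{b\Delta}\int\Big[\frac{1+q}{(\kappa-\varphi)^2}-\frac1{\kappa-\varphi}\Big]\,d\mu_\omega\,\frac{|d\omega|}{2\pi}$$
is holomorphic for small $(\zeta_0,T_0)$ and $\Re\kappa>-\kappa_0$. For large $\kappa>0$ we may use (6.2), and the mean of $1/(\kappa-\varphi)$ over $\omega$ equals $((\kappa+q)^2+q)^{-1/2}$. Therefore
$$J(\zeta_0,\Phi(\zeta_0),\kappa)=\int_{\Delta'}\frac{\kappa(1-\kappa-q)}{((\kappa+q)^2+q)^{3/2}}\,dA,\qquad q=(\zeta-\zeta_0)(\Phi(\zeta)-\Phi(\zeta_0)).\tag{6.3}$$
Here $\big|q-|\zeta-\zeta_0|^2\big|\le|\zeta-\zeta_0|^2/4$, so
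$$\Re\big((\kappa+q)^2+q\big)\ge\kappa^2+\tfrac34|\zeta-\zeta_0|^2\qquad(\kappa>0).$$
By analytic continuation (6.3) holds for all $\kappa>0$. Substitute $\zeta=\zeta_0+\kappa Re^{i\theta}$ and let $\kappa\to0$. Dominated convergence gives
$$J(\zeta_0,\Phi(\zeta_0),0)=\int_0^{2\pi}\!\!\int_0^\infty\frac{R\,dR\,d\theta}{\big(1+R^2(\Phi_{\bar\zeta}(\zeta_0)+\Phi_\zeta(\zeta_0) e^{2i\theta})\big)^{3/2}}=\frac{2\pi}{\Phi_{\bar\zeta}(\zeta_0)} .$$

Let $I(\zeta,T)$ be holomorphic near the origin with $I_T=J(\zeta,T,0)/2\pi$. Then $\partial_{\bar\zeta}[I(\zeta,\Phi(\zeta))]=1$, so $I(\zeta,\Phi(\zeta))-\bar\zeta$ is holomorphic. Since $I_T(0,0)=1$, the analytic implicit function theorem shows that $\Phi$ is real analytic near $0$. ∎

## 7. Choosing a point and a scale

We return to Theorem 1.3, with $r,A,V$ as in (2.2). Fix $f\in\mathcal B$ and $j$, and put $g=\partial F/\partial\bar y_j$, the derivative being taken with $z$ fixed. We use the real coordinates $q=(t,\eta,y)\in\mathbb R^{2n}$, in which $D$ corresponds to $\eta>0$ and all functions are periodic in $t$.

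Since $\varepsilon$ must not depend on $f$, we distinguish two kinds of constants. The constants $c,C$, and those implied by $O(\cdot)$, depend only on $D$, the coordinates, $V$ and $A$. The constants $C_f$ may depend on all the data, but not on the variable points or on the integers $\nu,k,m$ below.

For $\eta(q)>0$ let $\mathbb B(q)$ be the ball in the complexification $\mathbb C^{2n}$ with centre $q$ and radius $c\,\eta(q)$, where $c$ is small.

**LEMMA 7.1** *Let $\chi\in C_0^\infty(V)$ and let $v=\chi F$ or $v=\chi g$. Then $v=v^++v^0$, where $v^0$ and all its derivatives are bounded on $\eta\ge0$, and $v^+$ is holomorphic in $\tau$ and extends holomorphically to each $\mathbb B(q)$. For every constant $b$,*
$$\sup_{\mathbb B(q)}|v^++b|\le C\sup_{\eta(q')=\eta(q)/2}\frac{|v^+(q')+b|}{(1+|q'-q|/\eta(q))^3}.\tag{7.1}$$

**Proof.** The Fourier transform of $v$ in $(t,y)$ is $e^{-k\eta}a(k,\xi)$, $k\in\mathbb Z$. Here $a$ grows polynomially, vanishes for $k<0$ and, by (2.2), decreases rapidly on $|\xi|\ge2Ak$. Define $v^+$ by dropping the term $k=0$ and multiplying the others by a cutoff function of $\xi/k$ which is $1$ for $|\xi|\le2Ak$ and $0$ for $|\xi|\ge3Ak$. The assertion about $v^0$ follows.

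Let $\eta=\eta(q)$. The value of $v^++b$ at $q+(t',\eta',y')\in\mathbb B(q)$ is obtained from its restriction to the level $\eta/2$ by the Fourier multiplier
$$\exp(-k\eta/2-k\eta'+ikt'+i\xi\cdot y').$$
We may multiply this by $\vartheta(\eta k,\eta\xi)$, where $\vartheta$ has bounded derivatives, equals $1$ near the cone $|\xi|\le3Ak$, and is supported within distance $1$ of it. For small $c$ the products, as functions of $(\eta k,\eta\xi)$, form a bounded set in the Schwartz space. So the convolution kernels are bounded by $C\eta^{1-2n}(1+|\cdot|/\eta)^{-2n-3}$, which gives (7.1). ∎

The function $(\chi F)^+$ is bounded and uniformly continuous. By (7.1) with $b=-(\chi F)^+(q)$ and the Cauchy estimates, its gradient is $o(1/\eta)$. Hence
$$\eta g\to0\ \text{ as }\eta\to0,\ \text{ locally uniformly in } y.\tag{7.2}$$

Suppose that $g(\cdot,y^*)\not\equiv0$ for some $y^*\in V$. Take $\chi=1$ near $y^*$ and put $u=\chi g$. We claim that there are points $p_\nu$, converging to a point $p_*\in b\Omega_{y^*}$, and a number $M_0>0$ such that, with
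$$\delta=\eta(p_\nu),\qquad M=|g(p_\nu)|,\qquad\Theta(q)=\delta M\,(1+|q-p_\nu|/\delta)^3,$$
we have
$$M\ge M_0,\qquad \eta(q)|u(q)|\le2\Theta(q)\quad(0<\eta(q)\le1).\tag{7.3}$$

By the maximum principle there are $M_0>0$ and points $p\in\Omega_{y^*}$ with $\eta(p)$ arbitrarily small and $|u(p)|\ge M_0$. Start from such a point and write $a=\eta|u|$, a bounded function on $0<\eta\le1$. If some $q$ satisfies $a(q)>2a(p)(1+|q-p|/\eta(p))^3$, replace $p$ by $q$ and repeat.

Each step at least doubles $a$ and $a/\eta^3$, and hence also $|u|$. As $a$ is bounded, the process stops. A step from $p$ has length at most $(\eta(p)^3\sup a/a(p))^{1/3}$. These bounds decrease geometrically, so the total displacement is at most $C_f\eta^{2/3}$, with $\eta$ taken at the starting point. Passing to a subsequence proves the claim.

From now on $\nu$ is large. Put $\ell(q)=\delta+|q-p_\nu|$. Then $\eta(q)\le\ell(q)$ and
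$$\Theta(q')\le\Theta(q)\,(1+|q'-q|/\ell(q))^3.\tag{7.4}$$
Write $u=u^++u^0$, and move a constant from $u^0$ to $u^+$ so that $u^0(p_\nu)=0$. Then $|u^0(q)|\le C_f|q-p_\nu|$. So $|u^0|\le C_f\Theta$ and $\eta|u^0|\le C_f\delta\,\Theta\le\Theta$. Now (7.1), (7.3) and (7.4) give
$$|u^+|\le C\,\Theta(q)/\eta(q)\quad\text{on }\mathbb B(q)\qquad(0<\eta(q)\le1),\tag{7.5}$$
with a constant independent of $f$.

## 8. Comparing the extensions along nearby pencils

Fix a small neighbourhood $\mathcal O$ of $p_*$ on which $\chi=1$. Consider a line $y-\lambda x=\mathrm{const}$, with $\lambda$ small, through a point $q\in D$ near $p_*$. Let $v$ be continuous and bounded on the part of this line in $\overline D\cap\mathcal O$. Assume that $v=0$ on $bD$ and that its derivative $v_{\bar x}$ along the line is bounded. Then for small $\ell\ge\eta(q)$ and all integers $k\ge1$,
$$|v(q)|\le C^k\int\frac{|v_{\bar x}(q')|}{(1+|q'-q|/\ell)^k}\,\frac{dA(q')}{|q'-q|}+(C_f\ell)^k\sup|v|.\tag{8.1}$$
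To see this, choose $x^*$ outside the slice whose distances from the slice and from $x(q)$ are comparable to $\ell$. Apply the Cauchy–Pompeiu formula to $v\cdot\big((x(q)-x^*)/(x-x^*)\big)^k$ times a fixed cutoff function supported in $\mathcal O$ and equal to $1$ near $p_*$.

For $\lambda\in\mathbb C$ with $\lambda^5=\varepsilon^5$ put $G_\lambda=F_{\lambda e_j}-F$. In the coordinates $(x,y)$ let
$$X=\partial/\partial\bar x,\qquad Y=\partial/\partial\bar y_j,\qquad X_\lambda=X+\bar\lambda Y,\qquad\beta=\eta/X_\lambda\eta .$$

**LEMMA 8.1** *There is $\varepsilon_0>0$, independent of $f$, such that for $\varepsilon<\varepsilon_0$ and large $\nu$,*
$$|G_\lambda|\le C\varepsilon\Theta\quad\text{on }D\cap\mathcal O,\tag{8.2}$$
$$G_\lambda(q)=-\bar\lambda\beta(q)u^+(q)+O(\varepsilon^2\Theta(q))\quad\text{if }\ |q-p_\nu|\le\delta^{1/2}.\tag{8.3}$$

**Proof.** The function $G_\lambda$ is continuous, vanishes on $bD$, and satisfies $X_\lambda G_\lambda=-\bar\lambda g$. We construct an approximate solution of this problem. Regard $X(q)$ and $Y(q)$ as vectors in the complexification $\mathbb C^{2n}$ of the $(t,\eta,y)$-space and put
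$$\Gamma(q)=\int_0^{-\bar\lambda\beta(q)}u^+\big(q+\kappa Y(q)\big)\,d\kappa .$$
For small $\varepsilon$ the segment of integration stays in the ball concentric with $\mathbb B(q)$ of half the radius. By (7.1) and (7.2), $|\Gamma|\le C_f$ and $\Gamma\to0$ at $bD$. By (7.5) and the Cauchy estimates,
$$\Gamma=-\bar\lambda\beta u^++O(\varepsilon^2\Theta).\tag{8.4}$$

We compute $X_\lambda\Gamma$. The vector $X(q)$ is a multiple of $\partial_t+i\partial_\eta$, so $du^+$ annihilates it at every point of $\mathbb B(q)$. Therefore
$$X_\lambda\big[u^+(q+\kappa Y(q))\big]=\bar\lambda\frac{d}{d\kappa}u^+(q+\kappa Y(q))+O(|\kappa|\,\Theta/\eta^2).$$
Also $X_\lambda\beta=1+O(\eta)$. The two contributions of the upper limit of integration cancel up to $O(\Theta)$, and we get $X_\lambda\Gamma=-\bar\lambda u^++O(\Theta)$. Since $|g-u^+|\le C_f\Theta$ on $D\cap\mathcal O$,
$$|X_\lambda(G_\lambda-\Gamma)|\le C_f\Theta .$$

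Let $|q-p_\nu|\le\delta^{1/2}$. Apply (8.1) with $k=5$ and $\ell=\ell(q)\le2\delta^{1/2}$, and use (7.4). Since $\ell^3=\delta^2\Theta(q)/M$, we obtain
$$|G_\lambda-\Gamma|(q)\le C_f\big(\ell\,\Theta(q)+\ell^5\big)\le C_f\delta^{1/2}\Theta(q).$$
Together with (8.4) this proves (8.3), and (8.2) for these $q$. At the remaining points $\Theta\ge M_0\delta^{-1/2}$, so (8.2) follows from $|G_\lambda|\le2\max|f|$. ∎

## 9. Completing the proof of Theorem 1.3

*Step 1. A relation between three pencils.* Let $\lambda_1,\lambda_2$ be two distinct roots of $\lambda^5=\varepsilon^5$ and let $\lambda_0=0$. Put $c_0=1$ and choose $c_1,c_2$ so that $\sum c_i=\sum c_i\bar\lambda_i=0$. Treat the variables $y_l$, $l\ne j$, as parameters. For $m\ge0$ define
$$\theta_m=\sum_{i=0}^2c_i\,(F_{\lambda_ie_j})^m\,(d\bar y_j-\bar\lambda_i\,d\bar x)\ \text{ on }D,\qquad\theta_m=0\ \text{ off }D .$$
Each summand is $\bar\partial$-closed in $(x,y_j)$ on $D$, because $X_{\lambda_i}F_{\lambda_ie_j}=0$. By the choice of the $c_i$ the coefficients of $\theta_m$ vanish on $bD$. So $\theta_m$ is continuous, and cutting it off near $bD$ shows that it is $\bar\partial$-closed across $bD$. This holds near $p_*$, and on the whole $(x,y)$-space if $D$ is convex.

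After shrinking $\mathcal O$, there are continuous functions $R_m$ on $\mathcal O$ with
$$\bar\partial R_m=\theta_m\ \text{ in }(x,y_j),\qquad R_m=0\ \text{ off }D,\qquad|R_m|\le C_f(\max|f|)^m,\qquad R_0=0 .$$
They are obtained by the usual Cauchy transform along a family of parallel lines in the $(x,y_j)$-plane. In case (i) use the lines $x=\mathrm{const}$. They meet $\overline D$ in compact convex sets, which are empty for small $|x|$. In case (ii), $D$ is strongly convex at $p_*$ also in the projective coordinates. Work in a small neighbourhood of $p_*$ and use the lines parallel to the complex tangent at $p_*$ of the plane section. They too meet $\overline D$ in compact convex sets, and an open set of them misses $\overline D$. In both cases the transform is holomorphic on the connected complement of $\overline D$ and vanishes on an open part of it. So it vanishes off $D$.

On $\overline D\cap\mathcal O$ put
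$$U_k=\sum_{m=0}^k\binom km(-F)^{k-m}R_m .$$
Then $U_0=0$, $U_k=0$ on $bD$, and $|U_k|\le C_f(2\max|f|)^k$. Since $F$ is holomorphic in $x$,
$$\partial U_k/\partial\bar x=-c_1\bar\lambda_1G_{\lambda_1}^k-c_2\bar\lambda_2G_{\lambda_2}^k .$$
Apply (8.1) on the lines $y=\mathrm{const}$, with $3k$ in place of $k$ and $\ell=\ell(q)$. By (8.2) and (7.4), and since $C_f\delta^3\le\varepsilon\delta M$ for large $\nu$,
$$|U_k(q)|\le C_f\,(C\varepsilon\delta M)^k\qquad(|q-p_\nu|\le\delta/2,\ k\ge0).\tag{9.1}$$

*Step 2. Rescaling.* Let $\sigma>0$ be small and let $\varepsilon\le\sigma$. Take any $p$ with $|p-p_\nu|<\sigma\delta$. Restrict all functions to the disc
$$y_j=y_j(p)+\sigma\delta\zeta,\qquad|\zeta|\le3,$$
on which $x$ and the other $y_l$ are fixed. By (7.5) and the Cauchy estimates, for large $\nu$ the function $g/g(p)-1$ of $\zeta$ has $C^2$ norm at most $C\sigma$. It vanishes at $0$. Cut it off, take its Cauchy transform and subtract a holomorphic affine function. With $N=\sigma\delta g(p)$ we find that on $|\zeta|\le2$
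$$F=H(\zeta)+N\Phi(\zeta),\qquad H\text{ holomorphic},\qquad|\Phi(\zeta)-\bar\zeta|\le C\sigma|\zeta|^2 .$$
By (8.3), for large $\nu$,
$$h_\lambda:=\frac{G_\lambda}N=-\frac{\bar\lambda}{\sigma\,(X\eta)(p_*)}\,\big(1+O(\sigma)\big).\tag{9.2}$$

Fix $\sigma$ so small that $|\Phi-\bar\zeta|\le|\zeta|^2/5$ and that the last factor in (9.2) is nonzero and has argument less than $\pi/60$ in absolute value. Then take $\varepsilon$ so small that $|h_\lambda|\le1/20$ and, by (9.1),
$$|U_k/N^k|\le C_f\,20^{-k}.\tag{9.3}$$
These choices do not depend on $f$. Finally fix a large $\nu$, suitable for all pairs $\lambda_1,\lambda_2$.

*Step 3. Application of Lemma 6.1.* Let $\omega\in b\Delta$. Every direction is within $2\pi/5$ of two vertices of a regular pentagon centred at $0$, and $\cos(2\pi/5+\pi/60)>1/4$. So by (9.2) we can choose $\lambda_1,\lambda_2$ with $\Im(\omega h_{\lambda_i})\ge|h_{\lambda_i}|/4$ on $|\zeta|\le2$. By (6.1),
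$$\Re\varphi_\omega(\zeta,\Phi+h_{\lambda_i})\le\tfrac12|h_{\lambda_i}|^2-\tfrac18|h_{\lambda_i}|<0\qquad(i=1,2).$$
Also by (6.1), $\Re\varphi_\omega\le-1/4$ on the set
$$\{(\zeta,\Phi(\zeta)+h):\ 1\le|\zeta|\le2,\ |h|\le1/10\}.$$
Let $K_\omega$ be the union of this set and the graphs of $\Phi+h_{\lambda_1}$ and $\Phi+h_{\lambda_2}$.

Given a polynomial $\Psi$, write $\Psi(\zeta,(T-H(\zeta))/N)=\sum a_m(\zeta)T^m$. The $a_m$ are holomorphic. Put $R=\sum a_mR_m$. With $h_0=0$ we have
$$\frac{\partial R}{\partial\bar\zeta}=\sigma\delta\sum_{i=0}^2c_i\Psi(\zeta,\Phi+h_{\lambda_i}),\qquad R=\sum_k\frac{\partial_T^k\Psi(\zeta,\Phi)}{k!}\,\frac{U_k}{N^k}.$$
The second formula, (9.3) and the Cauchy estimates give $|R|\le C_f\max_{K_\omega}|\Psi|$ on $1\le|\zeta|\le2$. The first gives
$$\int\chi_0\Psi(\zeta,\Phi)\,dA=-\sum_{i=1}^2c_i\int\chi_0\Psi(\zeta,\Phi+h_{\lambda_i})\,dA-\frac1{\sigma\delta}\int R\,\frac{\partial\chi_0}{\partial\bar\zeta}\,dA .$$
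So Lemma 6.1 applies. Thus $F$ is real analytic in $(\Re y_j,\Im y_j)$ at every point $p$ with $|p-p_\nu|<\sigma\delta$.

*Step 4. Joint analyticity.* Let $V_0\subset V$ be nonempty and open. For each $j$ there is a nonempty open product $O_j\times V_j$ in the domain of $F(z,y)$, with $V_j\subset V_0$, on which
$$|\partial^kF|\le C_f^{k+1}k!\qquad(k\ge0;\ \ \partial=\partial/\partial\Re y_j\ \text{ or }\ \partial/\partial\Im y_j).\tag{9.4}$$
This is clear if $\partial F/\partial\bar y_j\equiv0$ over $V_0$. Otherwise take $y^*\in V_0$ above. By Step 3 the closed sets on which (9.4) holds with a given integer constant cover an open set lying over $V_0$, and Baire's theorem applies. Treating $j=1,\dots,n-1$ in turn we may arrange that $V_0\supset V_1\supset\dots\supset V_{n-1}$.

We finish with Bernstein's argument for separately analytic functions. Pick $y^0\in V_{n-1}$ and a domain $\Omega'\Subset\Omega_{y^0}$ which contains $0$ and meets every $O_j$. On a small real cube $I\subset V_{n-1}$ centred at $y^0$, expand $F(z,\cdot)$ in products of Chebyshev polynomials. The coefficients $b_\alpha(z)$ are holomorphic and uniformly bounded on $\Omega'$.

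By (9.4), for each index $i$ the coefficients decay exponentially in $\alpha_i$, uniformly in the other indices, on a disc in $\Omega'$. By the two constants theorem the same holds near $z=0$. So near $z=0$ they decay exponentially in $|\alpha|$. Hence $F$ is real analytic near $(0,y^0)$. Theorem 1.3 is proved, and with it Theorem 1.1. ∎

## 10. Remarks and open questions

**Remark.** No domain has a test set of fewer than $n$ points. Such a set lies in an affine subspace of codimension two, say $\{z_1=z_2=0\}$. The function
$$\frac{z_1^2\,\bar z_1}{|z_1|^2+|z_2|^2},$$
extended by zero to this subspace, is continuous on $\mathbb C^n$ and holomorphic on every line which meets the subspace. A holomorphic extension of its restriction to $bD$ would coincide with it on $D$, by the maximum principle on these lines. But the function is not holomorphic on any open set.

**Remark.** The continuity of $f$ gives no control of its oscillation from one scale to the next. This is why the point and the scale in Section 7 have to depend on $f$, while the configuration $\Lambda$ must not. The proof also uses all powers of $f$ at once, in (9.1), so it depends on the fact that $\mathcal B$ is an algebra.

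We leave open the following

**QUESTION** *Does every bounded domain in $\mathbb C^n$ with connected smooth boundary have some test set of $n+1$ points? Does a finite test set exist when the boundary is only of class $C^2$?*
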